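\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}_+}
\newcommand{\hkr}{h_{\mathrm{Kr}}}
\newcommand{\hpa}{h_{\mathrm{Pa}}}

\title[Poisson entropy of quasi-finite transformations]{A short proof that Poisson, Krengel and Parry entropies agree for quasi-finite transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 37A40, 28D20, 60G55}

\begin{document}

\begin{abstract}
Janvresse, Meyerovitch, Roy and de la Rue showed that the Poisson, Krengel and Parry entropies of a quasi-finite transformation are equal. We give a short proof of this result (Theorem~\ref{thm:main}), in which only entropies on probability spaces are computed. The Poisson entropy is bounded above by a single conditioning, on the particle counts at the next return to a set of finite measure (Proposition~\ref{prop:upper}). One lemma on sorting an i.i.d.\ sample gives both this bound and the lower bound. Parry's equality and the formulas of Abramov and Krengel are recovered along the way.
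\end{abstract}

\maketitle

\section{Introduction}

Why should a cloud of indistinguishable particles, all moved by a transformation $T$, produce entropy at the rate given by an induced map of $T$? Krengel \cite{Kr} defined the entropy of a conservative transformation through its induced maps, Parry \cite{Pa} through its sub-invariant $\sigma$-algebras, and Roy \cite{Roy} through such a cloud, the \emph{Poisson suspension} $T_*$. Parry proved that the first two definitions agree when $T$ is \emph{quasi-finite}, that is, when the return time to some sweep-out set $A$ of finite measure has finite entropy. Janvresse, Meyerovitch, Roy and de la Rue \cite[Theorem~9.1]{JMRR} proved that the third then agrees with them, for automorphisms of type $\mathbf{II}_\infty$. Quasi-finiteness cannot be omitted, by an example of Janvresse and de la Rue \cite{JR}.

The only earlier proof that we know is that of \cite{JMRR}. Its upper bound for $h(T_*)$ goes through long blocks of a partition of the infinite space. The finite-measure atoms of these blocks are shown to become uniformly small, the entropy of a Poisson variable is replaced by its asymptotic form near zero, and the resulting growth rate is identified by means of an information function for infinite measures. The lower bound uses a marked Poisson process, identified by its Laplace transform. Parry's theorem then brings in Krengel's entropy.

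We replace the upper bound by the following observation. Let $S$ be the map induced on $A$, and let $\beta$ be a finite-entropy partition of $A$ which records the time since the previous visit to $A$. For each atom $b$ of $\beta$, the particles now in $S^{-1}b$ are exactly those which will be in $b$ at a certain fixed later time. So the future of the vector of counts $\beta^*$ determines $(S^{-1}\beta)^*$, and
\[
h(T_*,\beta^*)\le H\bigl(\beta^*\mid (S^{-1}\beta)^*\bigr)\le \mu(A)\,H_A(\beta\mid S^{-1}\beta).
\]
The second inequality is a general fact about i.i.d.\ samples (Lemma~\ref{lem:sort}), and the equality case of the same fact gives the lower bound. We obtain in this way the cycle
\[
\mu(A)\,h(S)\le \hpa(T)\le h(T_*)\le \mu(A)\,h(S).
\]
As in \cite{JMRR}, $T$ is invertible, it need not be ergodic, and the entropies may be infinite. The type $\mathbf{II}_\infty$ hypothesis is not needed, so Roy's result for finite measures \cite{Roy} is included.

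Section~\ref{sec:sort} contains the lemma, Section~\ref{sec:parry} the first two inequalities, and Section~\ref{sec:upper} the third, which is the new part of the argument. The first inequality is Parry's, and we prove it by the comparison of $T$-names with $S$-names that goes back to Krengel (see \cite[\S4]{AP}). The second is \cite[Theorem~5.2]{JMRR}. For it we keep the plan of \cite{JMRR}, including the idea of ordering particles along a real coordinate: the equality case of our lemma is a finite-volume form of their Lemma~4.2. Splitting a sample into its set of values and its order is familiar in information theory (see \cite{VG}), and particles are linked to their next visit, for a different purpose, in \cite{JR}.

\section{Poisson suspensions and their entropy}

Throughout, $T$ is an invertible conservative measure-preserving transformation of a standard $\sigma$-finite space $(X,\B,\mu)$, and null sets are ignored. Let $\F$ be the family of sets of finite positive measure. For $E\in\F$, we write $\mu_E$ for the normalized restriction of $\mu$ to $E$, $H_E$ for entropy computed with $\mu_E$, and $\C|_E$ for the trace on $E$ of a $\sigma$-algebra $\C$. Partitions are countable.

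Let $(X^*,\B^*,\mu^*)$ be the Poisson process of intensity $\mu$. Its points are configurations of particles in $X$, and $\B^*$ is generated by the variables $N(B)$, which count the particles in $B\in\B$. We use two of its basic properties (see \cite[Chapters~3 and~5]{LP}). For $E\in\F$:
\begin{itemize}
\item the configurations in $E$ and in $X\setminus E$ are independent;
\item the configuration in $E$ has the law of $\sum_{i=1}^M\delta_{x_i}$, where the $x_i$ are i.i.d.\ with law $\mu_E$ and $M$ is an independent Poisson variable of mean $\mu(E)$.
\end{itemize}
The suspension $T_*$ moves every particle by $T$. It preserves $\mu^*$, and
\[
N(B)\circ T_*=N(T^{-1}B).
\]
Its Kolmogorov entropy $h(T_*)$ is the \emph{Poisson entropy} of $T$.

For a $\sigma$-algebra $\C\subset\B$, put $\C^*:=\sigma(N(C):C\in\C)$. For a partition $\beta$ of $E\in\F$, let $\beta^*$ be the partition of $X^*$ according to the value of $(N(b))_{b\in\beta}$. It is countable because $N(E)<\infty$. Entropies of functions of the Poisson process are denoted by $H$ without subscript.

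Besides the elementary rules for conditional entropy, we need two classical facts about an automorphism $R$ of a probability space (see \cite{Pa}). First, if $\xi$ is a partition of finite entropy, then
\begin{equation}\label{eq:KS}
h(R)\ge h(R,\xi)=H\Bigl(\xi\Bigm|\bigvee_{j\ge1}R^{-j}\xi\Bigr)=\lim_{n\to\infty}H\Bigl(\xi\Bigm|\bigvee_{j=1}^nR^{-j}\xi\Bigr).
\end{equation}
Second, if $(\xi_m)$ is an increasing sequence of such partitions and the $R^k\xi_m$ ($k\in\mathbb Z$, $m\ge1$) together generate the whole $\sigma$-algebra, then $h(R,\xi_m)\uparrow h(R)$.

\section{Induced maps and Krengel's entropy}

For $A\in\F$, let $\phi_A$ be the first return time to $A$. The induced map $T_Ax:=T^{\phi_A(x)}x$ is an automorphism of $(A,\mu_A)$, and the \emph{Krengel entropy} of $T$ is
\[
\hkr(T):=\sup_{A\in\F}\mu(A)\,h(T_A).
\]
The set $A$ is \emph{sweep-out} if $\bigcup_{n\ge0}T^{-n}A=X$. Krengel's formula \cite{Kr} says that
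\begin{equation}\label{eq:krengel}
\hkr(T)=\mu(A)\,h(T_A)\quad\text{for every sweep-out set }A\in\F.
\end{equation}
It will be used only in the last line of the proof of the theorem, and it is rederived in Section~\ref{sec:abramov}.

A set $A\in\F$ is \emph{quasi-finite} if $H_A(\phi_A)<\infty$, and $T$ is \emph{quasi-finite} if it has a quasi-finite sweep-out set. Given such a set $A$, write $S:=T_A$, and let $\psi:=\phi_A\circ S^{-1}$ be the time since the previous visit to $A$. Call a partition of $A$ \emph{adapted} if it has finite entropy and $\psi$ is constant on each atom. Since $S^{-1}x=T^{-\psi(x)}x$, every atom $b$ of an adapted partition satisfies
\begin{equation}\label{eq:key}
S^{-1}b=T^{-k}b,\quad\text{where $k\ge1$ is the value of $\psi$ on $b$.}
\end{equation}
As $\psi$ has the same law as $\phi_A$, joining a finite partition with the partition into level sets of $\psi$ gives an adapted partition. Hence there is an increasing sequence $(\alpha_m)$ of adapted partitions generating $\B|_A$, and $h(S,\alpha_m)\uparrow h(S)$.

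\section{The conditional entropy of sorted particles}\label{sec:sort}

Let $E\in\F$, and let $y:E\to\mathbb R$ and $\ell:E\to\mathbb N$ be measurable, with $H_E(\ell)<\infty$. Each particle $x$ in $E$ gives a pair $(y(x),\ell(x))$. List these pairs, with repetitions, in lexicographic order. Let $Y$ be the finite word formed by their first coordinates, and $L$ the word formed by their second coordinates. Knowing $Y$ is the same as knowing the counts $N(y^{-1}U)$ for Borel sets $U$, and $(Y,L)$ is likewise equivalent to the counts of the sets defined by $(y,\ell)$.

\begin{lemma}\label{lem:sort}
We have $H(L)<\infty$ and
\[
H(L\mid Y)\le\mu(E)\,H_E(\ell\mid y).
\]
Equality holds if $\ell$ is almost everywhere constant on each level set of $y$ of positive measure.
\end{lemma}

\begin{proof}
Realize the particles in $E$ as $x_1,\dots,x_M$, and consider the unsorted words $Y':=(y(x_i))_{i\le M}$ and $L':=(\ell(x_i))_{i\le M}$. Each of them determines $M$, and given $M$ the $x_i$ are i.i.d. Since $M$ has mean $\mu(E)$,
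\[
H(L')=H(M)+\mu(E)\,H_E(\ell),\qquad H(L'\mid Y')=\mu(E)\,H_E(\ell\mid y).
\]
The word $L$ is one of at most $M!$ rearrangements of $L'$, so $H(L)\le H(L')+\mathbb E[\log M!]<\infty$.

Permuting $x_1,\dots,x_M$ changes neither their joint law nor $(Y,L)$. So, given $(Y,L)$, the word $Y'$ is a uniformly random rearrangement of $Y$. In particular, $Y'$ and $L$ are independent given $Y$. As $Y$ is a function of $Y'$, and $L$ is a function of $(Y',L')$, we get
\[
H(L\mid Y)=H(L\mid Y')\le H(L'\mid Y').
\]

Almost surely, two of the $x_i$ can lie in the same level set of $y$ only if this set has positive measure. Under the last hypothesis, they then have the same value of $\ell$. Thus $\ell(x_i)$ can be read from $(Y,L)$ as the unique letter paired with $y(x_i)$. So $L'$ is in turn a function of $(Y',L)$, and equality holds.
\end{proof}

\begin{corollary}\label{cor:counts}
If $\beta$ and $\eta$ are finite-entropy partitions of $E\in\F$, then $H(\beta^*)<\infty$ and $H(\beta^*\mid\eta^*)\le\mu(E)\,H_E(\beta\mid\eta)$.
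\end{corollary}

\begin{proof}
Let $\ell$ number the atoms of $\beta$, and $y$ those of $\eta$. Then $L$ determines $\beta^*$, and $Y$ generates $\eta^*$.
\end{proof}

\section{Two bounds for Parry's entropy}\label{sec:parry}

Let $\D\subset\C$ be $\sigma$-finite sub-$\sigma$-algebras of $\B$. The conditional entropy $H_\mu(\C\mid\D)$ is the $\mu$-integral of the entropy of $\C$ under the conditional probabilities given $\D$. Exhausting $X$ by finite-measure sets of $\D$, and $\C$ by finite partitions, monotone convergence puts this definition in the form
\begin{equation}\label{eq:cond}
H_\mu(\C\mid\D)=\sup_{E,\beta}\ \mu(E)\,H_E(\beta\mid\D|_E),
\end{equation}
where $E\in\D$ has finite positive measure and $\beta$ is a $\C$-measurable partition of $E$ of finite entropy. The \emph{Parry entropy} of $T$ is
\[
\hpa(T):=\sup\bigl\{H_\mu(\C\mid T^{-1}\C):\ \C\text{ is $\sigma$-finite},\ T^{-1}\C\subset\C\bigr\}.
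\]

\begin{proposition}\label{prop:induced}
If $A$ is a quasi-finite sweep-out set, then $\mu(A)\,h(T_A)\le\hpa(T)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be adapted, and let $\C:=\sigma(T^{-n}a:a\in\alpha,\ n\ge0)$. Then $T^{-1}\C\subset\C$, and $\C$ is $\sigma$-finite because $A$ is sweep-out. By \eqref{eq:key}, the set $A=\bigcup_{a\in\alpha}S^{-1}a$ belongs to $T^{-1}\C$. The trace of $T^{-1}\C$ on $A$ is generated by the sets
\[
A\cap T^{-n}a=\bigcup_{j\ge1}\Bigl(S^{-j}a\cap\{\psi\circ S+\dots+\psi\circ S^j=n\}\Bigr)\qquad(a\in\alpha,\ n\ge1),
\]
all of which are measurable with respect to $\bigvee_{j\ge1}S^{-j}\alpha$. By \eqref{eq:cond} and \eqref{eq:KS},
\[
\hpa(T)\ge\mu(A)\,H_A\bigl(\alpha\bigm|(T^{-1}\C)|_A\bigr)\ge\mu(A)\,h(S,\alpha).
\]
Now take $\alpha=\alpha_m$ and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every conservative automorphism $T$, we have $\hpa(T)\le h(T_*)$.
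\end{proposition}

\begin{proof}
Let $\C$ be $\sigma$-finite with $\D:=T^{-1}\C\subset\C$, and let $E$ and $\beta$ be as in \eqref{eq:cond}. Let $\ell$ number the atoms of $\beta$. Since the space is standard, we can choose $y:E\to\mathbb R$ generating $\D|_E$.

We check the equality condition of Lemma~\ref{lem:sort}. A level set $D$ of $y$ of positive measure is an atom of $\D$. By conservativity, $\mu(D\cap T^{-n}D)>0$ for some $n\ge1$. As $T^{-n}D$ belongs to $\D$ and has the same finite measure as $D$, it equals $D$. For $b\in\beta$, the set $T^{-n}(b\cap D)$ is then a $\D$-measurable subset of $D$, so $\mu(b\cap D)$ is $0$ or $\mu(D)$, as required.

The word $L$ has finite entropy and is $\C^*$-measurable, so $L\circ T_*^j$ is $\D^*$-measurable for all $j\ge1$. Moreover, $\D^*$ is generated by $Y$ and by a family of counts outside $E$, and this family is independent of $(Y,L)$. Therefore \eqref{eq:KS} and Lemma~\ref{lem:sort} give
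\[
h(T_*)\ge H(L\mid\D^*)=H(L\mid Y)=\mu(E)\,H_E(\beta\mid\D|_E).
\]
Take the supremum over $E$, $\beta$ and $\C$.
\end{proof}

\section{Bounding the Poisson entropy from above}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $A$ is a quasi-finite sweep-out set, then $h(T_*)\le\mu(A)\,h(T_A)$.
\end{proposition}

\begin{proof}
Let $\beta$ be adapted. By \eqref{eq:key}, for each $b\in\beta$ there is $k\ge1$ such that
\[
N(S^{-1}b)=N(b)\circ T_*^k.
\]
So $(S^{-1}\beta)^*$ is measurable with respect to $\bigvee_{k\ge1}T_*^{-k}\beta^*$. By \eqref{eq:KS} and Corollary~\ref{cor:counts},
\begin{equation}\label{eq:onestep}
h(T_*,\beta^*)\le H\bigl(\beta^*\mid(S^{-1}\beta)^*\bigr)\le\mu(A)\,H_A(\beta\mid S^{-1}\beta).
\end{equation}
Apply this to $\beta=\bigvee_{j=0}^{n-1}S^{-j}\alpha_m$, which is adapted and refines $\alpha_m$:
\[
h(T_*,\alpha_m^*)\le h(T_*,\beta^*)\le\mu(A)\,H_A\Bigl(\alpha_m\Bigm|\bigvee_{j=1}^nS^{-j}\alpha_m\Bigr).
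\]
Letting $n\to\infty$ gives $h(T_*,\alpha_m^*)\le\mu(A)\,h(S)$ for every $m$.

It remains to see that the partitions $T_*^k\alpha_m^*$ together generate $\B^*$, for then $h(T_*,\alpha_m^*)\uparrow h(T_*)$. By the monotone class theorem, the $\alpha_m^*$ determine $N(B)$ for every measurable $B\subset A$. Since $A$ is sweep-out, any $B\in\B$ is a disjoint union of sets $T^{-k}B_k$ with $k\ge0$ and $B_k\subset A$, and $N(B)=\sum_kN(B_k)\circ T_*^k$.
\end{proof}

\section{Quasi-finite transformations}

\subsection{The three entropies coincide}

\begin{theorem}\label{thm:main}
Let $T$ be a quasi-finite conservative measure-preserving automorphism of a standard $\sigma$-finite space. Then
\[
h(T_*)=\hpa(T)=\hkr(T).
\]
In particular, this holds for every quasi-finite automorphism of type $\mathbf{II}_\infty$.
\end{theorem}

\begin{proof}
Let $A$ be a quasi-finite sweep-out set. Propositions~\ref{prop:induced}, \ref{prop:lower} and~\ref{prop:upper} give
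\begin{equation}\label{eq:cycle}
\mu(A)\,h(T_A)\le\hpa(T)\le h(T_*)\le\mu(A)\,h(T_A).
\end{equation}
The two ends equal $\hkr(T)$ by \eqref{eq:krengel}.
\end{proof}

\subsection{The formulas of Abramov and Krengel}\label{sec:abramov}

Formula \eqref{eq:krengel} is usually deduced from Abramov's formula \cite{Ab}. Both follow from \eqref{eq:cycle}, whose proof used neither.

Let $R$ be an automorphism of a standard finite measure space $(E,\nu)$, and let $B$ be a sweep-out set for $R$. The return time to $B$ is integrable by Kac's formula, so it has finite entropy. Hence \eqref{eq:cycle} applies, and
\[
\nu(B)\,h(R_B)=h(R_*).
\]
Comparing with the case $B=E$ gives Abramov's formula. If $B$ merely has positive measure, it is sweep-out for the restriction of $R$ to the invariant set $\bigcup_{n\ge0}R^{-n}B$. The suspension of this restriction is a factor of $R_*$, so $\nu(B)\,h(R_B)\le h(R_*)$.

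Now let $A,B\in\F$ with $A$ sweep-out for $T$. Take $E=A\cup B$, $\nu=\mu|_E$ and $R=T_E$. Then $A$ is sweep-out for $R$, with $R_A=T_A$ and $R_B=T_B$. Thus
\[
\mu(B)\,h(T_B)\le h(R_*)=\mu(A)\,h(T_A),
\]
which is \eqref{eq:krengel}.

\begin{thebibliography}{99}

\bibitem{AP} J.~Aaronson and K.~K. Park, \emph{Predictability, entropy and information of infinite transformations}, Fund. Math. \textbf{206} (2009), 1--21; arXiv:0705.2148.

\bibitem{Ab} L.~M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 647--650.

\bibitem{JMRR} \'E.~Janvresse, T.~Meyerovitch, E.~Roy and T.~de~la~Rue, \emph{Poisson suspensions and entropy for infinite transformations}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3069--3094; arXiv:0801.3155.

\bibitem{JR} \'E.~Janvresse and T.~de~la~Rue, \emph{Zero Krengel entropy does not kill Poisson entropy}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 368--376; arXiv:0910.2566.

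\bibitem{Kr} U.~Krengel, \emph{Entropy of conservative transformations}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{7} (1967), 161--181.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Pa} W.~Parry, \emph{Entropy and Generators in Ergodic Theory}, W.~A. Benjamin, New York, 1969.

\bibitem{Roy} E.~Roy, \emph{Mesures de Poisson, infinie divisibilit\'e et propri\'et\'es ergodiques}, Ph.D. thesis, Universit\'e Paris~6, 2005.

\bibitem{VG} L.~R. Varshney and V.~K. Goyal, \emph{Benefiting from disorder: source coding for unordered data}, arXiv:0708.2310.

\end{thebibliography}

\end{document}
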